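\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Proof of the Forest Partition Theorem Behind the Kohayakawa--Kreuter Conjecture for Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph $(a,b)$-sparse when $e(H) \leq a v(H) + b$ holds for each of its subgraphs $H$ that has an edge.
Yancey recently showed that for real $m>1$, one can delete a forest from any $(m,0)$-sparse graph so that what remains is $(m,1-2m)$-sparse.
This confirmed a conjecture of Kuperwasser, Samotij, and Wigderson and completed the proof of the Kohayakawa--Kreuter Conjecture for Families.

We give a short proof of Yancey's theorem from first principles.
The forest is grown one edge at a time, and an obstruction to the next edge splits the problem into two smaller ones.
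No matroids, orientations, or flows are used.
\end{abstract}

\section{Introduction}

All graphs below are finite and simple.
We write $v(G)$ for the order of a graph $G$ and $e(G)$ for its size.
Given reals $a>0$ and $b$, call $G$ \emph{$(a,b)$-sparse} when $e(H) \leq a v(H) + b$ holds for each subgraph $H$ that has an edge.
Thus $(1,-1)$-sparse means acyclic, $(m,0)$-sparse means that the maximum density $m(G)$ is at most $m$, and $(m,1-2m)$-sparse means that the maximum $2$-density $m_2(G)$ is at most $m$.

The classical results on partitioning the edges of a sparse graph have integer coefficients.
Nash-Williams \cite{NW} split $(k,-k)$-sparse graphs into $k$ forests, and Hakimi \cite{Hakimi} split $(k,0)$-sparse graphs into $k$ pseudoforests, that is, $(1,0)$-sparse graphs.
Kuperwasser, Samotij, and Wigderson \cite{KSW} conjectured the following statement, whose coefficients are real, and they proved it for integral $m$ with matroids.
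Christoph, Martinsson, Steiner, and Wigderson \cite{CMSW} used fractional orientations to obtain two relaxations: in one $F$ is only a pseudoforest, and in the other $G'$ obeys a weaker density bound.
The conjecture itself was proved by Yancey \cite{Yancey}.

\begin{theorem}[Yancey \cite{Yancey}]\label{main}
For every real $m>1$, the edges of an $(m,0)$-sparse graph $G$ can be partitioned into a forest $F$ and an $(m,1-2m)$-sparse graph $G'$.
\end{theorem}

The argument in \cite{Yancey}, which is the only earlier proof we know of, rounds $m$ to an integer so that the Matroid Union Theorem can be applied to sparsity matroids.
It then needs a rank estimate based on discharging, two edge-exchange lemmas, and a case analysis on the integer and fractional parts of $m$.
Our contribution is a direct induction that keeps the coefficient $m$ as it is and relies on no outside result.

Informally, the plan is to grow a tree from a root.
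Let $S$ be the set of vertices reached so far.
Each vertex of $S$ other than the root has put one edge into the tree, so we may hope that the unused edges satisfy
$$ e(X) \leq m|X| - |X \cap S| + 1 \qquad \text{for every vertex set } X. $$
There are three steps.
\begin{enumerate}
	\item Choose an edge leaving $S$, and move it into the tree if the inequality survives.
	\item If it does not survive, take the set $W$ on which it fails worst. Treat the edges inside $W$ and the remaining edges as separate problems, and take the union of the two forests.
	\item Once $X \subseteq S$, we have $e(X) \leq (m-1)|X|+1$, which is the required bound or better when $|X| \geq 2m$. When $2 \leq |X| \leq 2m-1$, even a clique obeys the required bound.
\end{enumerate}
If $2m$ is an integer, nothing more is needed.
Otherwise step 3 misses the single size $\lfloor 2m \rfloor$, and we take care of it by choosing the edge in step 1 suitably.

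Several ingredients come from earlier work.
Growing a tree while preserving a submodular inequality is the method of Lov\'asz's proof \cite{Lovasz76} of Edmonds' theorem on disjoint arborescences.
Letting each vertex give up one edge is the strategy of \cite{CMSW}, and the automatic sparsity of small simple graphs is central to \cite{Yancey}.
Potential functions are used throughout \cite{Yancey}, and reducing along a set of low potential is familiar from Kostochka and Yancey \cite{KY}.
The inequality that lets us glue in step 2 says that $W$ is self-sufficient in the sense of Hrushovski \cite{Hrushovski}.
The main new point is Lemma \ref{split}: whichever edge is chosen in step 1, an obstruction to it yields a split, and one of the two parts satisfies the inequality with room to spare.

Section \ref{ramsey} recalls the application to random graphs and is not used afterwards.
The three steps are carried out in Section \ref{partitioning}.
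The choice of the edge is described in Section \ref{small} for $m<5/2$ and in Section \ref{large} for $m \geq 5/2$.
Lemmas \ref{small m} and \ref{large m} together give Theorem \ref{main}.

\subsection{Kohayakawa--Kreuter Conjecture}\label{ramsey}

Let $\mathcal{H}_1, \ldots, \mathcal{H}_r$ be finite families of graphs.
A graph is \emph{Ramsey} for this tuple when each $r$-coloring of its edges has, for some $i$, a member of $\mathcal{H}_i$ in color $i$.
Put $m_2(\mathcal{H}) = \min_{H \in \mathcal{H}} m_2(H)$, suppose that $m_2(\mathcal{H}_1) \geq \cdots \geq m_2(\mathcal{H}_r)$ and $m_2(\mathcal{H}_2)>1$, and let
$$ \mu = \min_{H \in \mathcal{H}_1} \ \max_{J \subseteq H,\ v(J) \geq 2} \ \frac{e(J)}{v(J) - 2 + 1/m_2(\mathcal{H}_2)}. $$
Kohayakawa and Kreuter \cite{KK} predicted, for families with one member each, that the binomial random graph becomes Ramsey at edge probability of order $n^{-1/\mu}$.
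The upper bound on the threshold is due to Mousset, Nenadov, and Samotij \cite{MNS}.
Bowtell, Hancock, and Hyde \cite{BHH} and, independently, Kuperwasser, Samotij, and Wigderson \cite{KSW} reduced the lower bound to showing that $(\mu,0)$-sparse graphs are not Ramsey, and this was then shown in \cite{CMSW}.

The same prediction for general finite families is the Kohayakawa--Kreuter Conjecture for Families, and the reduction in \cite{KSW} covers it as well.
Kuperwasser and Samotij \cite{KS} settled the case $m_2(\mathcal{H}_1) = m_2(\mathcal{H}_2)$.
In the other case $1 < \mu < m_2(\mathcal{H}_1)$, and, as observed in \cite{KSW}, Theorem \ref{main} with $m = \mu$ supplies the coloring.
Indeed, $G'$ is too sparse to contain a member of $\mathcal{H}_1$, and $F$ contains no member of $\mathcal{H}_2$ because each of those has a cycle.

\section{Partitioning Via Potentials}\label{partitioning}

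Fix $m>1$ for the rest of the paper, and write
$$ 2m = t + \gamma, \qquad t = \lfloor 2m \rfloor, \qquad 0 \leq \gamma < 1. $$
In a graph $G$, let $e(X)$ count the edges inside a vertex set $X$, and let $e(A,Z)$ count the edges between disjoint sets $A$ and $Z$.
The \emph{potential} of $X$ is
$$ \rho(X) = m|X| - e(X). $$
We add a subscript when the graph is not $G$.
Counting edges shows that $\rho(A \cup Z) = \rho(A) + \rho(Z) - e(A,Z)$ for disjoint $A$ and $Z$, and that $\rho$ is submodular: $\rho(X \cap Y) + \rho(X \cup Y) \leq \rho(X) + \rho(Y)$.
Call $X$ \emph{bad} if $|X| \geq 2$ and $\rho(X) < 2m-1$.
A graph is $(m,1-2m)$-sparse exactly when it has no bad set.

A \emph{pair} $(G,S)$ consists of an $(m,0)$-sparse graph $G$ and a set $S \subseteq V(G)$.
An \emph{$S$-forest} is a set $F \subseteq E(G)$ that contains no cycle and no path between two distinct vertices of $S$.
It \emph{solves} the pair if $G-F$ has no bad set.
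The \emph{surplus} of a vertex set $X$ is
$$ \sigma(X) = \rho(X) - |X \cap S| + 1, $$
which is again a submodular function.
A pair is \emph{valid} if every set has surplus at least $0$, and \emph{strong} if every set has surplus at least $\min\{1,m-1\}$.
Since $\rho \geq 0$, every pair with $|S|=1$ is valid.

\begin{remark}\label{one size}
Every bad set has at least $\max\{3,t\}$ vertices.
If $(G,S)$ is valid and $X \subseteq S$ is bad, then $|X| = t$ and $\sigma(X) < \gamma$.
\end{remark}
\begin{proof}
A bad set $X$ of size $j$ satisfies
$$ m(j-2) < e(X) - 1 \leq \binom{j}{2} - 1 = \frac{(j+1)(j-2)}{2}. $$
Hence $j \geq 3$ and $j > 2m-1$, so $j \geq t$.
If also $X \subseteq S$ and the pair is valid, then $0 \leq \sigma(X) < 2m - j$, which gives $j = t$ and $\sigma(X) < \gamma$.
\end{proof}

When we say that an edge $uv$ \emph{leaves} $S$, we mean that $u \in S$ and $v \notin S$.
Moving such an edge into the forest produces the pair $(G-uv, S+v)$.
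This operation lowers the surplus by one on the sets that contain $v$ but not $u$, and it changes no other surplus.

\begin{lemma}\label{split}
Let $uv$ leave $S$, and suppose that $(G,S)$ is valid but $(G-uv,S+v)$ is not.
Then some set $W \subseteq V(G) - u$ that spans an edge has the following properties:
\begin{enumerate}
	\item[(A)] $\rho(Z) \geq e(W,Z)$ for every vertex set $Z$ disjoint from $W$, and
	\item[(B)] the pair $(G - E(G[W]),\, S \cup W)$ is strong.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the sets that contain $v$ but not $u$, let $W$ have the least surplus in $(G,S)$.
By hypothesis $\sigma(W) < 1$.
An independent set has surplus at least $1$, so $W$ spans an edge.

Let $Z$ be disjoint from $W$.
If $u \notin Z$, then $\sigma(W \cup Z) \geq \sigma(W)$ by the choice of $W$.
If $u \in Z$, then $\sigma(W \cup Z) \geq 0 > \sigma(W) - 1$.
Writing $[P]$ for the indicator of a statement $P$, we obtain
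\begin{equation}\label{outside}
\rho(Z) - e(W,Z) - |Z \cap S| = \sigma(W \cup Z) - \sigma(W) \geq -[u \in Z].
\end{equation}
As $u \in S$, this proves (A).

For (B), write an arbitrary vertex set as $A \cup Z$ with $A \subseteq W$ and $Z \cap W = \emptyset$.
Its surplus in the new pair is $(m-1)|A| + \rho(Z) - e(A,Z) - |Z \cap S| + 1$, which by (\ref{outside}) is at least
$$ (m-1)|A| + e(W \setminus A, Z) + [u \notin Z]. $$
All three terms are nonnegative.
If $v \in A$, the first is at least $m-1$.
If $u \notin Z$, the third is $1$.
Otherwise the second counts the edge $uv$.
\end{proof}

By Remark \ref{one size}, validity controls all bad subsets of $S$ except those of size $t$.
For these we carry one more hypothesis through the induction, which we call being \emph{safe}.
It will be defined in Sections \ref{small} and \ref{large}, and the next theorem lists what we need from it.

\begin{theorem}\label{induction}
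Suppose that certain pairs are declared safe, in such a way that the following hold.
\begin{enumerate}
	\item[(S1)] Strong pairs are safe, and so are pairs with $|S|=1$.
	\item[(S2)] If $(G,S)$ is safe, then $S$ contains no bad set of size $t$, and $(G[W], S \cap W)$ is safe for every $W \subseteq V(G)$.
	\item[(S3)] If $(G,S)$ is valid and safe and some edge leaves $S$, then $(G-uv,S+v)$ is safe for some edge $uv$ leaving $S$.
\end{enumerate}
Then every valid safe pair can be solved.
In particular, taking $|S|=1$, Theorem \ref{main} holds for this value of $m$.
\end{theorem}
\begin{proof}
Let $(G,S)$ be valid and safe, and use induction on $e(G)$.
If some edge leaves $S$, let $uv$ be given by (S3).

\textbf{Case 1:} Some edge leaves $S$, and $(G-uv,S+v)$ is valid.
By induction an $(S+v)$-forest $F$ solves this pair.
Then $F + uv$ is an $S$-forest, and it solves $(G,S)$.

\textbf{Case 2:} Some edge leaves $S$, and $(G-uv,S+v)$ is not valid.
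Take $W$ from Lemma \ref{split}, and consider the pairs
$$ (G[W],\, S \cap W) \qquad \text{and} \qquad (G - E(G[W]),\, S \cup W). $$
The first inherits validity and is safe by (S2).
The second is strong, so it is valid and, by (S1), safe.
Both have fewer edges than $G$, because $W$ spans an edge but does not span $uv$.
Let $F_1$ and $F_2$ solve them.
Each component of $F_2$ has at most one vertex in $S \cup W$, so $F = F_1 \cup F_2$ is an $S$-forest.

Let $H = G-F$, let $|X| \geq 2$, and put $A = X \cap W$ and $Z = X \setminus W$.
If $|A| \leq 1$, then $X$ spans no edge of $G[W]$, so it is not bad in $H$ by the choice of $F_2$.
If $|A| \geq 2$, then the choice of $F_1$ and Lemma \ref{split}(A) give
$$ \rho_H(X) \geq \rho_H(A) + \rho(Z) - e(W,Z) \geq 2m-1. $$
Thus $F$ solves $(G,S)$.

\textbf{Case 3:} No edge leaves $S$.
By Remark \ref{one size} and (S2), the graph $G[S]$ has no bad set.
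Let $R = G[V(G) \setminus S]$.
If $R$ has no edge, put $F = \emptyset$.
Otherwise let $r$ be an endpoint of an edge of $R$.
The pair $(R,\{r\})$ is valid and safe, has at most $e(G)$ edges, and falls under Case 1 or 2, so some $F$ solves it.
Either way $F$ is an $S$-forest, and $G-F$ is the disjoint union of two graphs without bad sets.
A nonempty set in either of them has potential at least $m$, so a set that meets both has potential at least $2m$.
Hence $F$ solves $(G,S)$.
\end{proof}

\section{Small $m$}\label{small}

For $m < 5/2$ the bad sets of size $t$ are triangles or copies of $K_4$.
We first find a forest that destroys these alone, and we let it dictate the edges in (S3).
It comes from deleting a vertex of low degree, a standard device that is also used in \cite{KSW}, together with the two nonadjacent neighbors of Lov\'asz's proof \cite{Lovasz75} of Brooks' theorem.

\begin{lemma}\label{cliques}
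Let $t \geq 3$.
If every set has surplus at least $\gamma$ in $(G,S)$, then $G - F_0$ is $K_t$-free for some $S$-forest $F_0$.
\end{lemma}
\begin{proof}
We use induction on $n = v(G)$, the case $n \leq 2$ being trivial.
For $n \geq 3$, the inequality $\sigma(V(G)) \geq \gamma$ gives
$$ 2e(G) + 2|S| \leq (t+\gamma)n + 2(1-\gamma) < (t+1)n. $$
So some vertex $x$ has $\deg(x) + 2[x \in S] \leq t$.
Let $F_0$ be the forest that induction provides for $(G-x, S \setminus \{x\})$.
Only copies of $K_t$ through $x$ remain to be destroyed, and there are none if $\deg(x) \leq t-2$.
Otherwise $x \notin S$, so we may add any one edge at $x$ to $F_0$ and still have an $S$-forest.
If $\deg(x) = t-1$, any such edge will do.
If $\deg(x) = t$, then $x$ has two neighbors that are nonadjacent in $G-F_0$, since $G - x - F_0$ is $K_t$-free.
Add the edge from $x$ to a third neighbor.
The $t-1$ neighbors that $x$ retains do not form a clique.
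\end{proof}

\begin{lemma}\label{small m}
The partition in Theorem \ref{main} exists for $1 < m < 5/2$.
\end{lemma}
\begin{proof}
We apply Theorem \ref{induction}.
If $t=2$, then no set of size $t$ is bad by Remark \ref{one size}, and we declare every pair safe.
So let $t \in \{3,4\}$, and declare $(G,S)$ safe if $G-F_0$ is $K_t$-free for some $S$-forest $F_0$.

(S1) Here $m \leq t-1$, so $\gamma \leq \min\{1,m-1\}$, and strong pairs are safe by Lemma \ref{cliques}.
This includes every pair $(G,\emptyset)$.
When $|S|=1$ every forest is an $S$-forest, so those pairs are safe too.

(S2) A bad set of size $t$ spans more than $t(t-2)/2+1$ edges, which for $t \in \{3,4\}$ makes it a clique.
It cannot lie in $S$, because $F_0$ has no edge inside $S$.
The edges of $F_0$ inside $W$ show that $(G[W], S \cap W)$ is safe.

(S3) If no edge of $F_0$ leaves $S$, add to $F_0$ any edge that does; the result is still an $S$-forest.
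Now let $uv \in F_0$ leave $S$.
Then $F_0 - uv$ is an $(S+v)$-forest, and it shows that $(G-uv,S+v)$ is safe.
\end{proof}

\section{Large $m$}\label{large}

Now $t \geq 5$.
In this range a new vertex endangers at most one set of size $t$, and we choose its edge inside that set.

\begin{lemma}\label{large m}
The partition in Theorem \ref{main} exists for $m \geq 5/2$.
\end{lemma}
\begin{proof}
We apply Theorem \ref{induction}, declaring a pair safe if every set of size $t$ has surplus at least $\gamma$.
Strong pairs are safe because $\min\{1,m-1\} = 1 > \gamma$.
If $|S|=1$ and $|X|=t$, then $\sigma(X) \geq mt - \binom{t}{2} \geq t/2 > \gamma$.
This proves (S1).
A bad set $X \subseteq S$ of size $t$ would have $\sigma(X) < 2m - t = \gamma$, and passing to $(G[W], S \cap W)$ does not change the surplus of any subset of $W$.
This proves (S2).

For (S3), let $(G,S)$ be valid and safe, and let $v \notin S$ have a neighbor in $S$.
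Call $X$ \emph{critical} if $v \in X$, $|X| = t$, and $\sigma(X) < 1+\gamma$.
It suffices to find a neighbor $u \in S$ of $v$ that lies in every critical set, for then $(G-uv,S+v)$ is safe.

Suppose that $X$ and $Y$ are distinct critical sets, and let $j = |X \cap Y|$, so that $1 \leq j \leq t-1$.
Submodularity and $\sigma(X \cup Y) \geq 0$ give $\sigma(X \cap Y) < 2 + 2\gamma$.
On the other hand, since $v \notin S$,
$$ \sigma(X \cap Y) \geq mj - \binom{j}{2} - (j-1) + 1 = 2 + \frac{j(t-1+\gamma-j)}{2}. $$
The last numerator is concave in $j$.
It equals $t-2+\gamma$ at $j=1$ and $(t-1)\gamma$ at $j = t-1$, and both values are at least $4\gamma$ because $t \geq 5$.
Hence $\sigma(X \cap Y) \geq 2+2\gamma$, a contradiction.

So there is at most one critical set.
If there is none, any neighbor of $v$ in $S$ serves as $u$.
If $X$ is critical, then $v$ has a neighbor $u \in X \cap S$, since otherwise $e(X) \leq \binom{t}{2} - |X \cap S|$ and
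$$ \sigma(X) \geq mt - \binom{t}{2} + 1 > 1 + \gamma. $$
This proves (S3).
\end{proof}

\begin{thebibliography}{CMSW25}

\bibitem[BHH23]{BHH}
C.~Bowtell, R.~Hancock, and J.~Hyde.
Proof of the Kohayakawa--Kreuter conjecture for the majority of cases.
arXiv preprint, 2023.

\bibitem[CMSW25]{CMSW}
M.~Christoph, A.~Martinsson, R.~Steiner, and Y.~Wigderson.
Resolution of the Kohayakawa--Kreuter conjecture.
{\em Proc. London Math. Soc.}, 2025. arXiv:2402.03045.

\bibitem[Hak65]{Hakimi}
S.~L. Hakimi.
On the degrees of the vertices of a directed graph.
{\em J. Franklin Inst.}, 279:290--308, 1965.

\bibitem[Hru93]{Hrushovski}
E.~Hrushovski.
A new strongly minimal set.
{\em Ann. Pure Appl. Logic}, 62:147--166, 1993.

\bibitem[KK97]{KK}
Y.~Kohayakawa and B.~Kreuter.
Threshold functions for asymmetric Ramsey properties involving cycles.
{\em Random Structures Algorithms}, 11:245--276, 1997.

\bibitem[KS24]{KS}
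E.~Kuperwasser and W.~Samotij.
The list-Ramsey threshold for families of graphs.
{\em Combin. Probab. Comput.}, 2024. arXiv:2305.19964.

\bibitem[KSW25]{KSW}
E.~Kuperwasser, W.~Samotij, and Y.~Wigderson.
On the Kohayakawa--Kreuter conjecture.
{\em Math. Proc. Cambridge Philos. Soc.}, 2025. arXiv:2307.16611.

\bibitem[KY14]{KY}
A.~Kostochka and M.~Yancey.
Ore's conjecture on color-critical graphs is almost true.
{\em J. Combin. Theory Ser. B}, 109:73--101, 2014.

\bibitem[Lov75]{Lovasz75}
L.~Lov\'asz.
Three short proofs in graph theory.
{\em J. Combin. Theory Ser. B}, 19:269--271, 1975.

\bibitem[Lov76]{Lovasz76}
L.~Lov\'asz.
On two minimax theorems in graph.
{\em J. Combin. Theory Ser. B}, 21:96--103, 1976.

\bibitem[MNS20]{MNS}
F.~Mousset, R.~Nenadov, and W.~Samotij.
Towards the Kohayakawa--Kreuter conjecture on asymmetric Ramsey properties.
{\em Combin. Probab. Comput.}, 29:943--955, 2020.

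\bibitem[NW64]{NW}
C.~St.~J.~A. Nash-Williams.
Decomposition of finite graphs into forests.
{\em J. London Math. Soc.}, 39:12, 1964.

\bibitem[Yan26]{Yancey}
M.~P. Yancey.
Resolving the Kohayakawa--Kreuter Conjecture for Families.
arXiv preprint, March 2026.

\end{thebibliography}

\end{document}
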